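# Exact connectivity for fat kites and fat diamonds, and a converse to the fat-triangle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(H)$ be the least $k$ such that every $k$-connected graph is $H$-linked. We prove that $f(H)=2\mu+5$ for an infinite family of four-vertex multigraphs, where $\mu$ is the largest edge multiplicity. The family includes $K_4$, kites with two sides of arbitrary multiplicity, and diamonds with a middle edge of arbitrary multiplicity. We also prove a lower bound on $f(H)$ in terms of the cuts of $H$. It shows that fat stars and fat triangles are the only multigraphs without isolated vertices for which $f(H)=|E(H)|$.

## 1. Introduction

Host graphs $G$ are finite and simple. Patterns $H$ are loopless multigraphs without isolated vertices. We write $m_{uv}$ for the multiplicity of the pair $uv$ in $H$, and $e(H)$ for the number of edges. A *fat star* or *fat triangle* is a multigraph whose underlying simple graph is a star or a triangle.

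Paths are *independent* if they are distinct and no interior vertex of one lies on another. A graph $G$ with at least $|V(H)|$ vertices is *$H$-linked* if, for every injection $\phi:V(H)\to V(G)$, it has a set of independent paths containing $m_{uv}$ paths from $\phi(u)$ to $\phi(v)$ for each pair $uv$.

### Previous results

In general $e(H)\le f(H)\le 10e(H)$, where the upper bound is due to Thomas and Wollan [10]. Ellingham, Plummer and G. Yu [1] proved $f(P_4)=7$, and McCarty, Wang and X. Yu [5] proved $f(C_4)=7$.

Liu, Rolek and G. Yu [4] proved that $f(H)=e(H)$ for fat triangles. They also proved that 8-connected graphs are kite-linked, a *kite* being a triangle with a pendant edge. Stephens and Ye [9] lowered 8 to the optimal value 7; see also [3].

The strongest result in this direction is due to Hayashi [2]. He characterized the 6-connected obstructions for simple four-vertex patterns and deduced that $f(K_4)=7$. This determines $f$ for all connected simple graphs on four vertices. For connected four-vertex patterns with parallel edges, I know of no earlier exact value except for fat stars.

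### New results

**Theorem 1.** *Let $H$ be a connected multigraph on four vertices with two disjoint edges, and let $\mu$ be its largest multiplicity. Suppose that every edge of multiplicity at least 2 meets all other edges. Then*
$$f(H)=2\mu+5.$$

Besides $K_4$, the main examples are the following, with unlisted multiplicities zero.

- The *fat kite* has $m_{ab}=m_{bc}=\mu$ and $m_{ac}=m_{bd}=1$.
- The *fat diamond* has $m_{ab}=\mu$ and $m_{ac}=m_{ad}=m_{bc}=m_{bd}=1$.

The case $\mu=1$ is known from [1, 2], although our proof does not use those results. Both bounds are new for $\mu\ge2$. For the fat kite, the results quoted above give only $\max(7,2\mu+2)\le f\le 20\mu+20$.

The lower bound is a special case of a result for patterns of any order. Write $e(A,B)$ for the number of edges between $A$ and $B$.

**Theorem 2.** *Let $(A,B)$ be a partition of $V(H)$, with $d\in A$ and $c\in B$. Suppose that $d$ has a neighbour in $B-c$ and $c$ has a neighbour in $A-d$. Then*
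$$f(H)\ge 2\bigl(e(A,B)-m_{cd}\bigr)+1.$$

This determines exactly how far the fat-triangle theorem of [4] extends.

**Corollary 3.**

1. *$f(H)=e(H)$ if and only if $H$ is a fat star or a fat triangle.*
2. *$f(K_n)\ge 2\lfloor n^2/4\rfloor-1$ for $n\ge4$.*
3. *$f(H)\ge 2e(H)+1$ for every tree $H$ that is not a star.*

We do not determine $f(H)$ when a multiple edge is disjoint from another edge. The formula of Theorem 1 can fail there: by Theorem 2, doubling every edge of $P_4$ gives $f\ge13$.

The plan of the upper bound comes from [4, 5]: find spare paths, show that the rest of the graph is planar, and apply Euler's formula. We replace the "separating pairs" of those papers by a flow argument that works for any number of parallel paths. Extending fans while keeping their ends is Perfect's method [6], which was applied to kites in [9]. The lower-bound construction develops the planar graphs with an attached ladder that appear in [1, 7, 12].

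## 2. Tools

A vertex set is *connected* if it is nonempty and induces a connected graph. It is *adjacent* to $v$ if it contains a neighbour of $v$. We write $N(Y)$ for the set of vertices outside $Y$ with a neighbour in $Y$. An *$A$–$B$ path* meets $A$ only in its first vertex and $B$ only in its last. Recall that deleting fewer than $k$ vertices and edges in total cannot disconnect a $k$-connected graph.

**Lemma 4.** *Let $G$ be $k$-connected, let $A,B$ be disjoint nonempty vertex sets, and let $b_0\in B$. Let $\mathcal P$ be a set of fewer than $k$ independent $A$–$B$ paths. Then there are $|\mathcal P|+1$ independent $A$–$B$ paths whose ends, counted with multiplicity, are those of $\mathcal P$ together with some $z\in A$ and $w\in B$. Moreover, either $w=b_0$ or $w$ is not an end of a path in $\mathcal P$.*

We call $z$ and $w$ the *new ends*.

*Proof.* Replace each edge by two opposite arcs of capacity 1, and delete the arcs entering $A$ or leaving $B$. Give each vertex outside $A\cup B$ capacity 1. Join a source to every vertex of $A$ by an arc of infinite capacity. Join each $v\in B$ to a sink. If $v\ne b_0$ is the end of $j\ge1$ paths of $\mathcal P$, give this arc capacity $j$; otherwise give it infinite capacity.

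A cut of capacity less than $k$ would give fewer than $k$ edges and vertices, with no vertex in $A\cup\{b_0\}$, separating $A$ from $b_0$ in $G$. This is impossible. Hence the flow $\mathcal P$ has an augmenting path. Augmenting by one unit does not decrease the flow on any arc at the source or sink, so a path decomposition of the new flow is as required. ∎

This gives a short proof of the fat-triangle theorem.

**Lemma 5** ([4]). *If $H$ is a fat star or a fat triangle, then every $e(H)$-connected graph is $H$-linked.*

*Proof.* For a fat star, take a fan from the centre to the leaves. Add the remaining paths one at a time by Lemma 4, with $B$ the set of leaves and $b_0$ a leaf that needs another path.

For a fat triangle on $a,b,c$, start with a fat star having $m_{ab}$ paths from $a$ to $b$ and $m_{ac}+m_{bc}$ paths from $a$ to $c$. Apply Lemma 4 to the paths at $b$, with $A=\{b\}$, with $B$ the vertex set of the $a$–$c$ paths, and with $b_0=c$. The new end $w$ is not $a$. Continue from $w$ to $c$ along an $a$–$c$ path, and discard the rest of that path. This trades one $a$–$c$ path for one $b$–$c$ path. Perform this step $m_{bc}$ times. ∎

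Given distinct vertices $t_1,t_2,t_3,t_4$, a *cross* is a pair of disjoint paths, one from $t_1$ to $t_3$ and one from $t_2$ to $t_4$. We use the following form of the theorem of Seymour [8] and Thomassen [11].

**Two paths theorem.** *Suppose that a graph has no cross, and that $|N(Y)|\ge4$ for every nonempty vertex set $Y$ disjoint from $\{t_1,t_2,t_3,t_4\}$. Then the graph is planar.*

## 3. A necklace and a hub

Sections 3 and 4 prove the upper bound in Theorem 1.

There are three ways to split $V(H)$ into two pairs. For each, either both pairs have multiplicity 1 or one of them has multiplicity 0. The first alternative occurs at least once. According as it occurs three times, twice or once, $H$ is contained in $K_4$, the fat diamond or the fat kite. We may assume that $H$ is one of these three. Then:

- **(H1)** If two disjoint pairs both have positive multiplicity, then both have multiplicity 1.
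- **(H2)** Some vertex $d$ is incident with no multiple edge, and $H-d$ is a fat triangle with at most $2\mu+1$ edges.

Let $k=2\mu+5$ and let $G$ be $k$-connected. Identify $V(H)$ with a set $T$ of four *terminals* of $G$. A *solution* is a set of independent paths with at least $m_{uv}$ paths between each two terminals $u,v$. **We assume that there is no solution** and derive a contradiction.

From now on, the letters $a,b,c,d$ denote the terminals in whichever order is under discussion. A cyclic order $(a,b,c,d)$ is *admissible* if $m_{ac}=m_{bd}=1$. A *necklace* for an admissible order is a set of independent paths, called *lanes*, with exactly $m_{uv}+1$ lanes between each two consecutive terminals $u,v$. The vertex set $Z_{uv}$ of these lanes is a *petal*. Put
$$W_a=(Z_{ab}\cup Z_{ad})\setminus\{b,d\},$$
and define $W_b,W_c,W_d$ in the same way.

Each petal has one spare lane. Thus any vertex of $W_a$ can be joined to $a$ along a lane while leaving enough lanes for a solution. Two petals have at most $2\mu+2<k$ lanes in total, so Lemma 4 applies to their lanes.

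**Lemma 6.** *There is a necklace.*

*Proof.* Let $d$ be as in (H2). Since $G-d$ is $(2\mu+4)$-connected, Lemma 5 gives a set $F$ of independent paths in $G-d$, with $m_{uv}+1$ paths between each two terminals $u,v\ne d$.

Take a fan from $d$ to $\min(k,|V(F)|)$ distinct vertices of $V(F)$. Since $F$ has fewer than $k$ paths, two ends of the fan lie on one path of $F$. Call the ends of that path $a,c$, and call the remaining terminal $b$. Extend the two fan paths in opposite directions along it. This gives a $d$–$a$ path and a $d$–$c$ path. Let $F'$ consist of the other paths of $F$.

If $m_{bd}=0$, we have a solution. Hence $m_{bd}=m_{ac}=1$ by (H1) and (H2). The order $(a,b,c,d)$ is therefore admissible, and $F'$ has exactly one $a$–$c$ path $Q$.

Starting with the two paths at $d$, apply Lemma 4 twice, with $A=\{d\}$, $B=V(F')$ and $b_0=b$. A new end in $B\setminus V(Q)$ could be joined to $b$ along a spare path of $F'$, giving a solution. So we obtain four independent paths from $d$, ending at $a$, at $c$, and at two distinct interior vertices of $Q$. Extend the last two in opposite directions along $Q$. We now have two $d$–$a$ paths and two $d$–$c$ paths. As $m_{ad},m_{cd}\le1$, these paths and $F'-Q$ contain a necklace. ∎

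**Lemma 7.** *Consider a necklace for $(a,b,c,d)$, a vertex $y\in Z_{ad}-a$, and a vertex set $X$ disjoint from the necklace. Suppose that either $X$ is connected and adjacent to both $b$ and $y$, or $X=\emptyset$ and $by\in E(G)$. Then some connected set $X'\supseteq X$ is adjacent to $a$ and $b$ and is disjoint from a necklace for the same order.*

*Proof.* Choose an $a$–$d$ lane containing $y$, and let $Q$ be its subpath from $y$ to $d$. Apply Lemma 4 to the lanes at $a$, with the chosen lane stopped at $y$, taking
$$A=\{a\},\qquad B=Z_{bc}\cup Z_{cd}\cup V(Q)\cup X,\qquad b_0=c.$$
The new end $w$ lies in $W_c$, in $X$, or in $V(Q)-y$.

If $w\in W_c$, extend its path to $c$ along a lane, and join $b$ to $d$ through $X$ and $Q$. At least $m_{ad}$ paths from $a$ to $d$ remain, so we have a solution, a contradiction.

If $w\in X$, extend a path ending at $y$ along $Q$ to restore a necklace. Add the interior of the path ending at $w$ to $X$.

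If $w\in V(Q)-y$, extend its path along $Q$ to $d$ to restore a necklace. Add all vertices of the path ending at $y$, except $a$, to $X$. ∎

A *hub* is a connected set that is adjacent to all four terminals and disjoint from some necklace.

**Lemma 8.** *There is a hub.*

*Proof.* Take a necklace for $(a,b,c,d)$. Apply Lemma 4 to the lanes at $b$, with $A=\{b\}$, $B=Z_{cd}\cup Z_{ad}$ and $b_0=d$. We obtain a necklace and a further path from $b$ to some $y\in W_d$. Reversing the order if necessary, assume $y\in Z_{ad}-a$. Apply Lemma 7 with $X$ the interior of this path. The result is a necklace together with an additional $a$–$b$ path whose interior is nonempty and avoids the necklace.

Let $B$ be the vertex set of these $m_{ab}+2$ paths from $a$ to $b$. Choose $b_0\in B\setminus\{a,b\}$ and put $A=Z_{cd}$. Apply Lemma 4 to the lanes of $Z_{ad}$ and $Z_{bc}$, obtaining new ends $z\in Z_{cd}$ and $w\in B\setminus\{a,b\}$.

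Let $P$ be the resulting path that ends at $w$, and let $s$ be its end in $A$. Let $X$ consist of the interior of $P$ and the interior of the $a$–$b$ path containing $w$. Then $X$ is connected and adjacent to $a,b,s$. It avoids the other $m_{ab}+1$ paths from $a$ to $b$. Let $\mathcal Q$ be the set of resulting $A$–$B$ paths other than $P$.

Suppose that $s\ne z$. Then $s\in\{c,d\}$. By the symmetry $a\leftrightarrow b$, $c\leftrightarrow d$, assume $s=d$. If $z\ne c$, extend the path at $z$ to $c$ along a lane of $Z_{cd}$. Now $\mathcal Q$ has $m_{ad}$ ends at $d$ and $m_{bc}+2$ ends at $c$. So, for some $j\ge0$, its numbers of $d$–$b$, $c$–$a$, $d$–$a$ and $c$–$b$ paths are respectively
$$j,\qquad j+1,\qquad m_{ad}-j,\qquad m_{bc}+1-j.$$
By (H1), $j\le\min(m_{ad},m_{bc}+1)\le1$. If $j=0$, add a $d$–$b$ path through $X$. If $j=1$, add a $d$–$a$ path through $X$. Either choice gives a solution, a contradiction.

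Hence $s=z$, and the four numbers are
$$j,\qquad j,\qquad m_{ad}+1-j,\qquad m_{bc}+1-j.$$
If $j=1$, we have a solution. If $j=0$, we have a necklace disjoint from $X$. If $j\ge2$, then (H1) gives $m_{ad}=m_{bc}=1$ and $j=2$. In that case $(a,b,d,c)$ is admissible and has a necklace disjoint from $X$, and we exchange the names $c,d$.

Thus $X$ avoids a necklace for $(a,b,c,d)$ and is adjacent to $a$, $b$ and some $z\in Z_{cd}$. By the same symmetry as before, assume $z\ne c$. Lemma 7, for the order $(c,b,a,d)$ and $y=z$, enlarges $X$ so that it is adjacent to $c$. A second application, for the order $(d,a,b,c)$ and $y=c$, makes it adjacent to $d$. ∎

## 4. Proof of the upper bound

Put $\lambda=\mu+1\ge2$, so that $k=2\lambda+3$ and every petal has at most $\lambda$ lanes. Let $X$ be an inclusion-maximal hub. Then:

**(M)** Every necklace disjoint from $X$ contains $N(X)$.

Fix such a necklace, for an order $(t_1,t_2,t_3,t_4)$, with indices read modulo 4. Whenever $t_it_{i+1}$ is an edge of $G$, we may assume that it is a lane.

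### 4.1 The four sides

Two vertices of the necklace that share no petal lie in $W_{t_i}$ and $W_{t_{i+2}}$ for some $i$. They cannot be joined in $G-X$ by a path internally disjoint from the necklace. Such a path would extend along spare lanes to a $t_i$–$t_{i+2}$ path, and a $t_{i+1}$–$t_{i+3}$ path through $X$ would complete a solution.

Hence each component, other than $X$, of the complement of the necklace has all its neighbours in one petal. We can therefore partition $V(G)\setminus(X\cup T)$ into possibly empty sets $U_1,\dots,U_4$ such that
$$Z_{t_it_{i+1}}\setminus T\subseteq U_i,\qquad N(U_i)\subseteq X\cup\{t_i,t_{i+1}\}.$$
Also, $t_1t_3$ and $t_2t_4$ are not edges.

Let $R_i=N(U_i)\cap X$. Let $L_i$ be $G[U_i\cup\{t_i,t_{i+1}\}]$ with the edge $t_it_{i+1}$ deleted if present. If $U_i=\emptyset$, that edge is present in $G$. If $U_i\ne\emptyset$, then $|R_i|\ge k-2$ by connectivity, and $L_i$ contains a lane by (M).

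Form a simple graph $G^*$ from $G$ as follows. For each nonempty $U_i$, delete the edge $t_it_{i+1}$ if present, and identify $U_i$ to one vertex $z_i$. Then $C=G^*-X$ is a cycle of length at most 8.

We state the next arguments for the first side, assuming $U_1\ne\emptyset$. They apply to every nonempty $U_i$. Write
$$(a,b,c,d)=(t_1,t_2,t_3,t_4),\quad U=U_1,\quad L=L_1,\quad D=G^*-\{a,z_1,b\}.$$
Let $\ell\ge1$ be the number of lanes in $L$. Thus $\ell\le\lambda$, and $\ell\le\lambda-1$ if $ab\in E(G)$. Every vertex of $M=N(X)\cap V(L)$ lies on a lane in $L$.

For $p,q\in M$, write $p\prec q$ if $L$ contains an $a$–$p$ path and a $q$–$b$ path that are disjoint from each other and from the interiors of $\ell-1$ independent $a$–$b$ paths of $L$. In particular, $p\prec q$ if $p$ strictly precedes $q$ on a lane from $a$ to $b$.

A *separation* of $L$ is a pair $(A,B)$ with $A\cup B=V(L)$ and no edge of $L$ between $A\setminus B$ and $B\setminus A$.

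**Lemma 9.** *Let $P,Q\subseteq M$, and suppose there are no $p\in P$ and $q\in Q$ with $p\prec q$. Then $L$ has a separation $(A,B)$ with*
$$Q\cup\{a\}\subseteq A,\qquad P\cup\{b\}\subseteq B,\qquad |A\cap B|\le\ell.$$
*If $P,Q$ are nonempty subsets of $U$, then $A\cap B$ can be chosen to consist of one interior vertex of each lane in $L$.*

*Proof.* If $Q\subseteq\{a\}$, take $(\{a\},V(L))$. If $P\subseteq\{b\}$, take $(V(L),\{b\})$. Otherwise the hypothesis gives $a\notin P$ and $b\notin Q$. Replacing $P,Q$ by $P-b,Q-a$, we may assume that both are nonempty subsets of $U$.

Attach a new pendant source $q'$ to each $q\in Q$ and a new pendant sink $p''$ to each $p\in P$. Regard $a$ as a source and $b$ as a sink, both of capacity $\ell$. All other vertices have capacity 1, and edges have infinite capacity. No flow may enter a source or leave a sink. The lanes form a flow of value $\ell$.

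Suppose this flow can be augmented. We obtain $\ell+1$ paths, of which $\ell$ start at $a$ and one starts at some $q'$, while $\ell$ end at $b$ and one ends at some $p''$. If $q'$ is joined to $p''$, the other $\ell$ paths can replace the lanes in $L$. They avoid $q$, contrary to (M). Otherwise the paths show that $p\prec q$, again a contradiction.

So there is a vertex cut $S$ of capacity $\ell$. It is not $\{a\}$, since a source $q'$ reaches $b$ along a lane. Similarly it is not $\{b\}$. Since $S$ meets all $\ell$ lanes, it consists of one interior vertex of each. It separates $Q\cup\{a\}$ from $P\cup\{b\}$ in $L$, which gives the required separation. ∎

**Lemma 10.**

1. *$G^*$ has no cross.*
2. *Let $p\prec q$, and let $x,y\in X$ be adjacent to $p,q$ respectively. Then $D$ does not contain disjoint paths from $x$ to $c$ and from $y$ to $d$.*

*Proof.* Suppose $G^*$ has a cross. If one of its paths contains $z_j$, then that path has an end $t\in\{t_j,t_{j+1}\}$. By taking shortcuts, we may assume that every such $z_j$ is next to the corresponding $t$ on its path. The other neighbour of $z_j$ on the path lies in $X$. By (M), we can replace $z_j$ by part of a single lane. This gives a cross in $G$ using at most one lane of each petal, and hence a solution.

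For (2), suppose the two paths exist. Extend them to $a$ and $b$ by the paths witnessing $p\prec q$. There remain $m_{ab}$ independent $a$–$b$ paths, namely $\ell-1$ in $L$ and the edge $ab$ if present. Treat any occurrences of $z_2,z_3,z_4$ as above. Again we obtain a solution. ∎

### 4.2 Planarity

A *piece* is a pair $(Y,K)$ of disjoint subsets of $X$ such that $Y\ne\emptyset$, $|K|\le2$ and $N_G(Y)\subseteq V(L)\cup K$.

**Lemma 11.** *Any two distinct vertices of $X$ are joined to $\{c,d\}$ by two disjoint paths in $D$. Moreover, there is no piece.*

*Proof.* **Step 1.** Let $(Y,K)$ be a piece and put $P=N_G(Y)\cap V(L)$. Let $Q$ be the set of vertices of $U$ with a neighbour in $X\setminus(Y\cup K)$. We claim that $p\prec x\prec p'$ for some $x\in Q$ and $p,p'\in P$.

Otherwise $Q=Q_1\cup Q_2$, where no $x\in Q_1$ has $p\prec x$ with $p\in P$, and no $x\in Q_2$ has $x\prec p$ with $p\in P$. Lemma 9 gives separations $(A_1,B_1)$ and $(A_2,B_2)$ with
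$$Q_1\cup\{a\}\subseteq A_1,\qquad P\subseteq B_1\cap A_2,\qquad Q_2\cup\{b\}\subseteq B_2,$$
where each $S_j=A_j\cap B_j$ has size at most $\lambda$. The set $I=V(L)\setminus(A_1\cup B_2)$ lies in $U\setminus Q$. Both $P$ and $N_L(I)$ lie in $B_1\cap A_2\subseteq I\cup S_1\cup S_2$. Hence
$$N_G(Y\cup I)\subseteq K\cup S_1\cup S_2.$$
So at most $2\lambda+2$ vertices separate $Y$ from $c$, a contradiction. This proves the claim.

Let $y\in X\setminus(Y\cup K)$ be a neighbour of $x$. We deduce:

$(*)$ If $u\in K$ and $Y\cup\{u\}$ is connected, then $D-Y$ has no two disjoint paths from $\{u,y\}$ to $\{c,d\}$.

Indeed, if the path from $u$ ends at $c$, prolong it inside $Y$ so that it starts at a neighbour of $p$. This contradicts Lemma 10(2), since $p\prec x$. If it ends at $d$, use a neighbour of $p'$ and the relation $x\prec p'$.

**Step 2.** For $u\in V(D)$, let $Y_u$ be the set of vertices of $X-u$ with no path to $\{c,d\}$ in $D-u$. We claim that every $Y_u$ is empty. This is clear for $u\notin X$, because $X$ is connected and adjacent to both $c$ and $d$.

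Suppose the claim fails, and choose $u\in X$ with $|Y_u|$ maximum. The graph $D-X$ is a path containing $c$ and $d$, so $N_D(Y_u)\subseteq\{u\}$. Thus $(Y_u,\{u\})$ is a piece. Also $Y_u\cup\{u\}$ is connected, because $X$ is. Take $y$ from Step 1.

Two disjoint paths in $D$ from $\{u,y\}$ to $\{c,d\}$ would avoid $Y_u$, contrary to $(*)$. By Menger's theorem, some vertex $u'$ meets all paths in $D$ between these two sets. Since $y$ has a path to $\{c,d\}$ avoiding $Y_u\cup\{u\}$, we have $u'\notin Y_u\cup\{u\}$. Then $Y_{u'}\supseteq Y_u\cup\{u\}$, contrary to the choice of $u$.

So every $Y_u$ is empty, and the first assertion of the lemma follows from Menger's theorem.

**Step 3.** Suppose that $(Y,K)$ is a piece. Passing to a component, assume that $Y$ is connected. By Step 2, $N_D(Y)=K=\{u,v\}$ with $u\ne v$. Take two disjoint paths in $D$ from $K$ to $\{c,d\}$. They avoid $Y$.

Take $y$ from Step 1. Follow a path in $G[X]$ from $y$ to $K$ until it first meets one of the two paths, say the one from $v$. This segment avoids $Y$. We obtain two disjoint paths in $D-Y$ from $\{u,y\}$ to $\{c,d\}$, contrary to $(*)$. ∎

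**Lemma 12.** *$G^*$ has a plane drawing with outer cycle $C$.*

*Proof.* Suppose that a connected set $Y\subseteq V(G^*)\setminus T$ has at most three neighbours in $G^*$. The vertices $z_i$ are pairwise nonadjacent and have degree at least $k$, so $Y$ meets $X$. It does not contain $X$, which is adjacent to four terminals. Hence $Y$ has a neighbour $u\in X$.

If $z_i\in Y$, then $N(Y)=\{t_i,t_{i+1},u\}$. These three vertices separate $U_i$ from $t_{i+2}$ in $G$, which is impossible. So $Y\subseteq X$.

By the connectivity of $G$, the set $N(Y)$ contains some $z_i$. By Lemma 11 for side $i$, it also contains a vertex $w$ of $C-\{t_i,z_i,t_{i+1}\}$. Thus $N(Y)=\{u,z_i,w\}$. In particular, $X\setminus Y$ is connected and adjacent to every terminal other than $w$.

Let $t=w$ if $w$ is a terminal. Otherwise let $t\in\{t_{i+2},t_{i+3}\}$ be adjacent to $w$ on $C$. A path through $w$, $Y$ and $z_i$ joins $t$ to its opposite terminal. The other two terminals can be joined through $X\setminus Y$. This is a cross, contrary to Lemma 10(1).

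So no such $Y$ exists, and $G^*$ is planar by the two paths theorem. Since $C$ is an induced cycle and $G^*-V(C)$ is connected, $C$ bounds a face. ∎

Fix this drawing.

### 4.3 Counting edges

**Lemma 13.**

1. *For each $i$, at most $\frac32\lambda|R_i|$ edges of $G$ join $X$ to $U_i$.*
2. *Each terminal has at least three neighbours in $X$.*
3. *The sets $R_1,\dots,R_4$ are pairwise disjoint.*

*Proof.* We again use the notation for the first side. List $R_1$ as $r_1,\dots,r_n$, so that $a,r_1,\dots,r_n,b$ is the order of the neighbours around $z_1$. Let $N_j=N_G(r_j)\cap U$.

For $j<j'$, Lemma 11 gives two disjoint paths in $D$ from $\{r_j,r_{j'}\}$ to $\{c,d\}$. By planarity, $r_j$ is joined to $d$ and $r_{j'}$ to $c$. Lemma 10(2) therefore gives
$$\text{there are no } p\in N_{j'},\ q\in N_j \text{ with } j<j' \text{ and } p\prec q. \tag{1}$$

By Lemma 9, for $1\le j<n$ there is a separation $(A_j,B_j)$ of $L$ with
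$$\{a\}\cup N_1\cup\dots\cup N_j\subseteq A_j,\qquad N_{j+1}\cup\dots\cup N_n\cup\{b\}\subseteq B_j,$$
such that $S_j=A_j\cap B_j$ consists of one interior vertex of each lane in $L$. Also put $(A_0,B_0)=(\{a\},V(L))$ and $(A_n,B_n)=(V(L),\{b\})$, so that $S_0=\{a\}$ and $S_n=\{b\}$.

Let $0\le j<j'\le\min(j+2,n)$. The set $V(L)\setminus(A_j\cup B_{j'})$ lies in $U$. All its neighbours in $G$ lie in $S_j\cup S_{j'}\cup\{r_{j+1},r_{j'}\}$, which has at most $2\lambda+2$ vertices. By connectivity the set is empty, and so
$$B_j\cap A_{j'}\subseteq S_j\cup S_{j'}. \tag{2}$$

*Part 1.* By (2), $N_1\subseteq S_1$, so $|N_1|\le\lambda$. Also $N_{j+1}\cup N_{j+2}\subseteq S_j\cup S_{j+2}$, so this union has at most two vertices on each lane. If it has two, they cannot both be adjacent to both $r_{j+1}$ and $r_{j+2}$, by (1). Hence $|N_{j+1}|+|N_{j+2}|\le3\lambda$. Sum over consecutive pairs, leaving $r_1$ unpaired if $n$ is odd.

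*Part 2.* Since $a\in A_1\setminus B_1$, its neighbours in $L$ lie in $A_1-a$, and hence in $S_1$ by (2). Similarly, the neighbours of $b$ in $L$ lie in $S_{n-1}$. Counting the edge $ab$ if present, each of $a,b$ has at most $\lambda$ neighbours in $V(L)$. This bound also holds for a side with $U_i=\emptyset$. Each terminal therefore has at least $k-2\lambda=3$ neighbours in $X$.

*Part 3.* Suppose, without loss of generality, that $v=r_j\in R_1\cap R_i$ with $i\ne1$. The path $z_1vz_i$ divides the disc bounded by $C$ into two parts. One contains $a,r_1,\dots,r_{j-1}$, and the other contains $r_{j+1},\dots,r_n,b$.

Choose $h\in\{j-1,j\}$ with $1\le h<n$. Delete from $G$ the set $S_h$ and the edge $ab$ if present, which is at most $\lambda$ elements. Assign $A_h\setminus S_h$ to the part containing $a$, and $B_h\setminus S_h$ to the part containing $b$. Do the same for side $i$, and delete $v$. Assign every other nonempty $U_l$ to the part containing $z_l$.

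No remaining edge joins the two parts. We have separated $a$ from $b$ by deleting at most $2\lambda+1$ vertices and edges, a contradiction. ∎

Let $\tau$ be the number of edges between $X$ and $T$, and let $\rho=\sum_i|R_i|$. By Lemma 13, $\tau\ge12$ and $\rho\le|X|$. Euler's formula gives $e(G^*)\le3(|X|+|C|)-3-|C|$. Removing the $|C|\le8$ edges of $C$, we get
$$e(G[X])+\tau+\rho\le3|X|+|C|-3\le3|X|+5.$$
Now sum the degrees in $G$ of the vertices of $X$:
$$
\begin{aligned}
(2\lambda+3)|X|&\le 2e(G[X])+\tau+\tfrac32\lambda\rho\\
&\le 6|X|+10-\tau+\bigl(\tfrac32\lambda-2\bigr)\rho\\
&\le\bigl(\tfrac32\lambda+4\bigr)|X|-2.
\end{aligned}
$$
This is impossible because $\lambda\ge2$. Hence $f(H)\le2\mu+5$. ∎

## 5. The lower bound

### Proof of Theorem 2

Put $s=e(A,B)-m_{cd}-1\ge1$ and $h=2s+2$. We construct an $h$-connected graph that is not $H$-linked.

**Construction.** Take a plane rooted forest with rows $0,1,\dots,h$, in which every vertex outside row $h$ has $h$ children. Its roots form row 0. They are the vertices of $H$, arranged from left to right as
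$$A-d,\quad d,\quad c,\quad B-c.$$
Join consecutive vertices in each row. The resulting plane graph $J$ is 2-connected. Its outer cycle consists of row 0 and a path $R$. This path starts at the first root, descends through the first vertices of the rows, runs along row $h$, and ascends through the last vertices of the rows. Note that $c,d\notin V(R)$.

Let $r_1,\dots,r_n$ be the vertices of row $h$ in order. Add disjoint cliques $S_0,\dots,S_n$ of size $s$, called *layers*. Obtain $G$ by adding all edges

- between $S_{j-1}$ and $S_j$, for $1\le j\le n$;
- between $r_j$ and $S_{j-1}\cup S_j$, for $1\le j\le n$;
- between $S_0$ and the first vertex of each row, and between $S_n$ and the last vertex of each row.

**Connectivity.** Let $Z$ be a set of at most $2s+1$ vertices. If $Z$ contains two whole layers, it contains at most one vertex of $J$. Then $J-Z$ is connected. Each layer vertex has at least two neighbours in $J$, so $G-Z$ is connected.

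Suppose instead that $Z$ contains at most one whole layer. Choose a row that misses $Z$. Every layer vertex outside $Z$ can reach $S_0\setminus Z$ or $S_n\setminus Z$ through the layers, and hence can reach the chosen row in $G-Z$. Every $r_j\notin Z$ has a neighbour outside $Z$ in a layer. Every other vertex of $J-Z$ has $h>|Z|$ paths to row $h$ that are disjoint except at their start, so one of them avoids $Z$. Again $G-Z$ is connected.

**There is no linkage.** Suppose that $G$ has a subdivision of $H$ with the roots as branch vertices. Let $\mathcal Q\ne\emptyset$ be the set of its paths from $d$ to $B-c$.

Every $Q\in\mathcal Q$ enters a layer. Otherwise $Q$ lies in $J$, and by planarity it separates $c$ in $J$ from $(A-d)\cup V(R)$. Only vertices of $R$ have neighbours outside $J$, so the required path from $c$ to $A-d$ could not avoid $Q$.

Let $r(Q)\in V(R)$ be the vertex just before the first layer vertex of $Q$. These are interior vertices of their paths, so they are distinct. Choose $Q$ so that $r=r(Q)$ is last along $R$. Let $Q'$ be the subpath of $Q$ from $d$ to $r$, and let $j$ be the largest index of a layer adjacent to $r$. Define
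$$
\begin{aligned}
V^-&=(A-d)\cup\{\text{vertices of }R\text{ before }r\}\cup\bigcup_{i<j}S_i,\\
V^+&=B\cup\{\text{vertices of }R\text{ after }r\}\cup\bigcup_{i>j}S_i.
\end{aligned}
$$

The layer vertices in $V^-$ have neighbours only in $V^-\cup S_j\cup\{r\}$, and the same holds for $V^+$. Hence a $V^-$–$V^+$ path avoiding $S_j$ and $Q'$ would lie in $J$. It would join the two arcs of the outer cycle between $d$ and $r$ without meeting $Q'$, which is impossible. So every path from $V^-$ to $V^+$ that avoids $Q'$ meets $S_j$.

It follows that all of the following meet $S_j$:

- each path of the subdivision from $A-d$ to $B$;
- each $Q_1\in\mathcal Q-Q$, because $r(Q_1)\in V^-$ and the rest of $Q_1$ avoids $Q'$;
- the path $Q$, because its vertex after $r$ lies in $V^-\cup S_j$.

These are $e(A,B)-m_{cd}=s+1$ independent paths, each with an interior vertex in the $s$-element set $S_j$. This is a contradiction. Therefore $f(H)\ge h+1=2(e(A,B)-m_{cd})+1$. ∎

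### Completion of the proof of Theorem 1

Let $ac$ and $bd$ be disjoint edges of $H$. Both have multiplicity 1. Since $H$ is connected, one of the other four pairs has multiplicity $\mu$, and we may name it $ab$. Apply Theorem 2 with $A=\{a,d\}$ and $B=\{b,c\}$. Here $e(A,B)-m_{cd}=\mu+2$, so $f(H)\ge2\mu+5$. Section 4 gives the reverse inequality. ∎

### Proof of Corollary 3

(1) We always have $f(H)\ge e(H)$: place the terminals in the large class of $K_{e(H)-1,n}$ for large $n$. So equality holds for fat stars and fat triangles, by Lemma 5.

Any other $H$ has two disjoint edges. Let $H_0$ be the multigraph induced on their four ends. Call a splitting of $V(H_0)$ into two pairs *full* if both pairs are edges. A full splitting and any one further pair can be labelled $\{ac,bd\}$ and $ab$. Their total multiplicity is then $e(A,B)-m_{cd}$, where $A=\{a,d\}$ and $B=\{b,c\}$ satisfy the hypothesis of Theorem 2 in $H_0$.

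This total can be made at least $e(H_0)/2$. If two splittings are full, add one pair of the third splitting to each. This partitions the edges of $H_0$ into two sets, and we take the larger. If only one splitting is full, at most two other pairs are edges, and we add a pair of largest multiplicity among the other four.

Now add the remaining vertices of $H$ to $A$ or $B$ one at a time, so that at least half of the edges from each new vertex to earlier vertices cross the partition. In the end $e(A,B)-m_{cd}\ge e(H)/2$, and Theorem 2 gives $f(H)\ge e(H)+1$.

(2) Apply Theorem 2 to a balanced partition of $K_n$.

(3) The tree contains a path $d,b,a,c$. Apply Theorem 2 to the bipartition of the tree, noting that $m_{cd}=0$. ∎

## References

1. M. N. Ellingham, M. D. Plummer and G. Yu, Linkage for the diamond and the path with four vertices, *J. Graph Theory* 70 (2012).
2. K. Hayashi, Linking four vertices in graphs of large connectivity, *J. Combin. Theory Ser. B* 154 (2022).
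3. R. Liu, M. Rolek, D. C. Stephens, D. Ye and G. Yu, Connectivity for kite-linked graphs, *SIAM J. Discrete Math.* 35 (2021).
4. R. Liu, M. Rolek and G. Yu, Fat-triangle linkage and kite-linked graphs, arXiv:1906.09197. See also Optimal connectivity for fat-triangle linkages, *Discrete Math.* 346 (2023), 113319.
5. R. McCarty, Y. Wang and X. Yu, 7-connected graphs are 4-ordered, arXiv:1808.05124.
6. H. Perfect, Applications of Menger's graph theorem, *J. Math. Anal. Appl.* 22 (1968).
7. F. Pfender, Combined degree and connectivity conditions for $H$-linked graphs, arXiv:1206.1427.
8. P. D. Seymour, Disjoint paths in graphs, *Discrete Math.* 29 (1980).
9. C. Stephens and D. Ye, Connectivity for kite-linked graphs, arXiv:1912.02873.
10. R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, *European J. Combin.* 26 (2005).
11. C. Thomassen, 2-linked graphs, *European J. Combin.* 1 (1980).
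12. X. Yu, Disjoint paths in graphs III: characterization, *Ann. Comb.* 7 (2003).
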